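\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\NSH}{\mathrm{NSH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The matrix generating hypothesis]
{The matrix generating hypothesis for the stable homotopy category of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mahanta's matrix generating hypothesis says that a morphism between finite
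objects of the noncommutative stable homotopy category is zero if it kills
every morphism from a suspended matrix algebra. We disprove it. Our
counterexamples have the form $\Ad(u)-1$, where $u$ is a unitary in a
homogeneous $C^*$-algebra, and they have arbitrarily long non-zero composites.
We deduce that no finite collection of additional test objects repairs the
hypothesis, and that it also fails among $p$-torsion objects for every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

Freyd conjectured in 1966 that stable homotopy groups detect every essential
map of finite spectra~\cite{freyd}. This is the generating hypothesis, and it
is still open. Several of its analogues have been decided. In the stable module
category of a non-trivial finite $p$-group it holds only for the groups of
order $2$ and $3$~\cite{bccm}. Bohmann~\cite{bohmann} showed that it fails for
rational spectra with a circle action. More recently, Ma and Xu~\cite{maxu}
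disproved it for $BP_*BP$-comodules and for cellular complex motivic spectra,
and Ma, Shi, Xu and Zhang~\cite{msxz} disproved it for $G$-spectra whenever $G$
is a non-trivial finite group. Here we settle the analogue for $C^*$-algebras,
which was posed by Mahanta~\cite{mahanta}.

Let $\NSH$ be the noncommutative stable homotopy category~\cite{ch,thom}. Its
objects are the separable $C^*$-algebras and their formal desuspensions, and
\[
\NSH(A,B)=\operatorname*{colim}_r\,[[S^rA,S^rB]].
\]
Here $SA=C_0(\RR)\otimes A$, and double brackets denote homotopy classes of
asymptotic morphisms. This category is triangulated, and every extension of
separable $C^*$-algebras gives an exact triangle~\cite{thom}. Write
$M_n=M_n(\CC)$, and let $\NSH^f$ be the thick subcategory generated by all the
$M_n$. The \emph{matrix generating hypothesis}~\cite[Question~2.2]{mahanta} is
the assertion that a morphism $f$ in $\NSH^f$ vanishes if $\NSH(S^iM_n,f)=0$
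for all $n\ge1$ and $i\in\ZZ$. Mahanta proposed it after showing that a naive
version on the whole of $\NSH$ is false, and he proved that it would imply
Freyd's conjecture~\cite[Proposition~2.3]{mahanta}.

We allow more test objects than the hypothesis does. For a finite pointed
complex $K$, let $C_0(K)$ be the algebra of continuous functions on $K$ that
vanish at the base point. Call a morphism $f\colon A\to B$ in $\NSH$ a
\emph{ghost} if $fx=0$ for every
\[
x\colon S^i(C_0(K)\otimes M_n)\longrightarrow A,
\]
whatever $i$, $K$ and $n$ may be. A non-zero ghost in $\NSH^f$ is in particular
a counterexample to the hypothesis. Our main result is the following.

\begin{thm}\label{thm:main}
Let $m\ge2$. There are a $C^*$-algebra $B$, consisting of the sections of a
bundle of algebras $M_m$ over a compact manifold, and commuting unitaries
$u_1,\dots,u_{m-1}\in B$ with the following properties.
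\begin{enumerate}
\item $B$ lies in the triangulated subcategory of $\NSH$ generated by $M_m$.
\item Each $\Ad(u_i)-1\in\NSH(B,B)$ is a ghost.
\item The composite $(\Ad(u_1)-1)\cdots(\Ad(u_{m-1})-1)$ has infinite additive order.
\end{enumerate}
Thus the matrix generating hypothesis is false, and the ideal of ghosts in
$\NSH^f$ is not nilpotent.
\end{thm}

The case $m=2$ is easy to write down. If $L$ is the Hopf line bundle on
$\CC P^3$, then $B$ is the algebra of sections of
$\operatorname{End}(L\oplus L^{-1})$ over $S^1\times\CC P^3$. The unitary is
$\operatorname{diag}(z^N,z^{-N})$, where $z$ is the coordinate on $S^1$ and $N$
is a suitable positive integer.

The proof has three steps. We first show that the morphisms from $M_n$ to $B$
are controlled by a \emph{finite} spectrum, which is zero for $n>m$. An
automorphism that acts trivially on the rational homotopy of these spectra
therefore has a power that acts trivially on the spectra themselves. No
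knowledge of the stable stems is needed. Next we construct a cohomology theory
on $C^*$-algebras which is able to detect such an automorphism. Finally we
produce the automorphisms from a free action of a torus. Because the torus is
abelian, its elements act by equivariant maps and are invisible in Borel
cohomology, and gaps in the degrees make them invisible to all the tests.

Several ingredients have earlier sources. The use of $x-1$ as a ghost, for a
central element $x$, is due to Benson, Chebolu, Christensen and
Min\'a\v{c}~\cite[Lemma~2.2]{bccm}. The closest precedent for our rational
computation is Bohmann's counterexample for the circle~\cite{bohmann}. The
passage from asymptotic morphisms to $*$-homomorphisms by a neighbourhood
retraction goes back to D\u{a}d\u{a}rlat~\cite{dadarlat}. The spectra of
$*$-homomorphisms between matrix algebras were analysed, integrally and
rationally, by Arone, Barnea and Schlank~\cite{abs}. We include a direct proof
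of the part of their analysis that we use.

Our examples are not commutative, and they leave Freyd's original conjecture
undecided. In the last section we show that the matrix generating hypothesis
cannot be rescued by adding test objects of bounded complexity, or by
restricting to torsion objects.

Throughout, $m\ge2$ is fixed and $\ell=m-1$. We write $G=SU(m)$ and let
$T\subset G$ be the diagonal torus, which has rank $\ell$. Both groups act on
$M_m$ by conjugation. All $C^*$-algebras are separable, and $\Hom(A,B)$ is the
space of $*$-homomorphisms with the point-norm topology, based at $0$.
Manifolds are smooth and may have boundary. We write $H^*_c$ for
Alexander--Spanier cohomology with compact supports.

\section{Proof of the main theorem}

Let $Q$ be a compact manifold with a free action of $T$, and put
\[
B(Q)=\{\,b\in C(Q,M_m) : b(tx)=t\,b(x)\,t^{-1}\text{ for all }t\in T\,\}.
\]
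This is the algebra of sections of a bundle with fibre $M_m$ over $Q/T$. A
triangulation of $Q/T$ gives a finite chain of ideals of $B(Q)$ whose
subquotients have the form $S^jM_m$. Hence $B(Q)$ lies in the triangulated
subcategory generated by $M_m$. Our first aim is a criterion for an
automorphism of $B(Q)$ to differ from the identity by a ghost.

Fix $n\ge1$ and consider the compact pointed $G$-space
$Z_k=\Hom(S^kM_n,M_m)$. Each of its points has the form
\begin{equation}\label{eq:hom}
f\otimes a\longmapsto \sum_{r=1}^j f(x_r)\rho_r(a),
\end{equation}
where $x_1,\dots,x_j$ are distinct points of $\RR^k$ and
$\rho_1,\dots,\rho_j\colon M_n\to M_m$ are non-zero $*$-homomorphisms with
orthogonal ranges. These data are unique up to order. In particular $Z_k$ is a
point if $n>m$. For a finite pointed complex $K$, a $*$-homomorphism
$S^kM_n\to C_0(K)\otimes B(Q)$ is the same thing as a pointed $T$-map
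$K\wedge Q_+\to Z_k$.

\begin{lemma}\label{lem:rectify}
Every asymptotic morphism $S^kM_n\to C_0(K)\otimes B(Q)$ is homotopic to a
$*$-homomorphism.
\end{lemma}

\begin{proof}
Regard $S^k$ as a round sphere in $\RR^{k+1}$ with its base point at the
origin. The products of the coordinate functions with the matrix units form a
finite generating set $a_1,\dots,a_s$ of $S^kM_n$. Evaluation on these
generators embeds $Z_k$ in the representation $M_m^s$. The image is
semialgebraic, since it is the image of $U(m)\times(S^k)^{\lfloor m/n\rfloor}$
under a polynomial map. So the fixed set in $Z_k$ of each closed subgroup of
$T$ is a compact polyhedron. By Jaworowski's theorem~\cite{jaw}, a compact
invariant subset of a representation is an equivariant neighbourhood retract
if all its fixed sets are Euclidean neighbourhood retracts. Let $R$ be a
$T$-retraction of a neighbourhood of $Z_k$ onto $Z_k$.

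An asymptotic morphism $(\phi_t)_{t\ge0}$ gives a continuous family of pointed
$T$-maps
\[
\Phi_t=(\phi_t(a_1),\dots,\phi_t(a_s))\colon K\wedge Q_+\longrightarrow M_m^s .
\]
For any sequences $t_\nu\to\infty$ and $y_\nu\in K\wedge Q_+$, the limit of
$a\mapsto\phi_{t_\nu}(a)(y_\nu)$ along a free ultrafilter is a
$*$-homomorphism. Hence the distance from $\Phi_t(y)$ to $Z_k$ tends to zero
uniformly in $y$. For $t\ge t_0$, say, the maps $R\Phi_t$ thus define a
continuous family of $*$-homomorphisms $\psi_t$, and
$\|\psi_t(a)-\phi_t(a)\|\to0$ for each generator $a$. The elements $a$ with
this property form a $C^*$-subalgebra, so $(\phi_t)$ is equivalent to
$(\psi_t)$. The latter is homotopic to $\psi_{t_0}$ through the families
$(\psi_{t_0+v(t-t_0)})$, $0\le v\le1$.
\end{proof}

The maps $\sigma\colon S^1\wedge Z_k\to Z_{k+1}$ given by
$(x,\pi)\mapsto\ev_x\otimes\pi$ make the spaces $Z_k$ into a prespectrum $W_n$
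with an action of $G$. For $n\le m$, let $V_n$ be the space of
$*$-homomorphisms $M_n\to M_m$ of multiplicity one. It is the quotient of the
Stiefel manifold of unitary $n$-frames in $\CC^m$ by the scalars, so it is a
closed orientable manifold. As a $G$-space,
\[
V_n=G/H_n,\qquad H_n=G\cap\bigl(U(1)\cdot I_n\times U(m-n)\bigr).
\]
The points of $Z_k$ of total multiplicity at most one form the subspace
$S^k\wedge (V_n)_+$. The next lemma can also be extracted from~\cite{abs}.

\begin{lemma}\label{lem:finite}
For $n\le m$, the spectrum $W_n$ is finite, and
$\Sigma^\infty(V_n)_+\to W_n$ is a rational equivalence.
\end{lemma}

\begin{proof}
Let $k\ge2$, and filter $Z_k$ by the number $j\le m$ of points
in~\eqref{eq:hom}. This is a filtration by closed subspaces. For $j\ge1$ the
$j$th stratum is $(\Conf_j(\RR^k)\times D_j)/\Sigma_j$, where $\Conf_j$ denotes
the ordered configuration space and $D_j$ is the space of tuples
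$(\rho_1,\dots,\rho_j)$. The space $D_j$ is a finite union of $U(m)$-orbits.
It is independent of $k$, and $\Sigma_j$ acts freely on it. So the stratum is a
bundle over $D_j/\Sigma_j$ with fibre $\Conf_j(\RR^k)$.

The integral homology of $\Conf_j(\RR^k)$ is free and lies in the degrees
$r(k-1)$ with $0\le r<j$; see~\cite{cohen}. By Poincar\'e duality, the only
degree below $2k$ in which $H_c^*(\Conf_j(\RR^k))$ can be non-zero is $k+j-1$.
The Leray spectral sequences of the strata now give a constant $c$, independent
of $k$, such that
\begin{equation}\label{eq:range}
\widetilde H^q(Z_k;\ZZ)=0\qquad\text{if }q<k\text{ or }k+c<q<2k .
\end{equation}

The map $\sigma$ is a closed embedding. Its complement consists of the
points~\eqref{eq:hom} for which the first coordinates of the $x_r\in\RR^{k+1}$
take at least two values. The configurations with this property are stratified
by spaces $\RR^b\times\prod_{a=1}^b\Conf_{j_a}(\RR^k)$ with $b\ge2$ and
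$j_a\ge1$, and these have no compactly supported cohomology below degree
$2k+2$. The same spectral sequences show that $\sigma$ is an isomorphism on
cohomology in degrees at most $2k$. Each $Z_k$ is a compact polyhedron.
Together with~\eqref{eq:range}, this shows that
$W_n\simeq\operatorname{hocolim}\Sigma^{-k}\Sigma^\infty Z_k$ is bounded below
and has finitely generated total integral homology. So it is finite.

For the second statement, let $F_j\subset Z_k$ be the closed subspace of points
of total multiplicity at most $j$. Let $D'_j\subset D_j$ consist of the tuples
in which every $\rho_r$ has multiplicity one. Formula~\eqref{eq:hom}, with the
$x_r$ now allowed to coincide, defines a proper surjection
\[
\bigl((\RR^k)^j\times D'_j\bigr)/\Sigma_j\longrightarrow F_j\setminus F_{j-1}.
\]
Each fibre is a product of spaces of unordered orthogonal decompositions of
some $\CC^a$ into lines. Such a space is the quotient of $U(a)$ by the
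normaliser of a maximal torus, and is rationally acyclic. By the
Vietoris--Begle theorem, used here as in~\cite{baird}, the surjection is an
isomorphism on $H_c^*(-;\QQ)$. Hence $H_c^q(F_j\setminus F_{j-1};\QQ)=0$ for
$q<jk$. Therefore $H^q(Z_k,F_1;\QQ)=0$ for $q<2k$, and the claim follows on
letting $k$ grow.
\end{proof}

\begin{prop}\label{prop:ghost}
Let $\tau$ be a $T$-equivariant homeomorphism of $Q$. Suppose that
$\tau\times1$ induces the identity on $H^*((Q\times V_n)/T;\QQ)$ for
$1\le n\le m$. For every sufficiently divisible $N\ge1$, the automorphism
$\theta(b)=b\circ\tau^N$ of $B(Q)$ has the following property: for every finite
pointed complex $K$, the endomorphism $1\otimes\theta-1$ of
$C_0(K)\otimes B(Q)$ is a ghost.
\end{prop}

\begin{proof}
Fix $n\le m$. Let $E$ be the prespectrum whose $k$th space is the space of
$T$-maps $Q\to Z_k$, and define $E'$ in the same way from
$S^k\wedge(V_n)_+$. These are spectra of sections over $Q/T$. Restriction of
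sections along the attachment of a $j$-cell is a levelwise fibration, whose
fibre in the case of $E$ is $\Omega^jW_n$. By Lemma~\ref{lem:finite} and
induction over the cells, $E$ is a finite spectrum and $E'\to E$ is a rational
equivalence.

Let $v=\dim V_n$, and let $U\in H^v_T(V_n\times V_n;\QQ)$ be the class dual to
the diagonal in Borel cohomology. Given a $T$-map
$x\colon S^{k+q}\wedge Q_+\to S^k\wedge(V_n)_+$, we may pull back the
suspension of $U$ along $x\wedge1_{(V_n)_+}$. This defines a map
\[
\pi_q(E')\otimes\QQ\longrightarrow H^{v-q}((Q\times V_n)/T;\QQ),
\]
which is a transformation of cohomology theories on finite free $T$-complexes.
On the orbit $T$ it is the Hurewicz map followed by Poincar\'e duality. Hence it
is always an isomorphism. By hypothesis, then, precomposition with $\tau$ is
the identity on $\pi_*(E)\otimes\QQ$.

Since $E$ is finite, the ring $[E,E]$ of stable self-maps is a finitely
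generated abelian group. The kernel of its action on $\pi_*(E)\otimes\QQ$ is
its torsion ideal $I$, which is finite. All powers of the unit $\tau$ lie in
$1+I$, so $\tau^N=1$ in $[E,E]$ for some $N\ge1$. Choose $N$ to work for every
$n\le m$. Any multiple of $N$ also works.

By Lemma~\ref{lem:rectify}, the natural map
\[
[\Sigma^{-i}K,E]=\operatorname*{colim}_k\,[S^{k-i}\wedge K\wedge Q_+,Z_k]^T
\longrightarrow\NSH(S^iM_n,C_0(K)\otimes B(Q))
\]
is surjective. It carries the action of $\tau^N$ to that of $1\otimes\theta$.
So $1\otimes\theta$ acts as the identity on the target. For $n>m$ the target is
zero, by the same lemma.

Finally, let $K'$ be another finite pointed complex, with Spanier--Whitehead
dual $\Sigma^{-r}K''$. Tensoring with the duality maps gives an isomorphism
\[
\NSH(S^i(C_0(K')\otimes M_n),A)\cong\NSH(S^{i+r}M_n,C_0(K'')\otimes A),
\]
natural in $A$. So the tests involving $K'$ reduce to the case just treated,
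with $K''\wedge K$ in place of $K$.
\end{proof}

We turn to the invariant that will detect our ghosts. Let $P$ be a compact
manifold with a free action of $G$. For a $C^*$-algebra $A$, let $\Irr(A)$ be
the set of surjective elements of the compact space $\Hom(A,M_m)$. It is an
open $G$-invariant subset. Put
\[
h^*(A)=H_c^*\bigl((\Irr(A)\times P)/G;\ZZ\bigr).
\]
This is the reduced cohomology of the one-point compactification $F(A)$ of
$(\Irr(A)\times P)/G$. Precomposition with a $*$-homomorphism
$\phi\colon A\to B$ takes non-surjective maps to non-surjective maps. So $\phi$
induces a pointed map $F(B)\to F(A)$, and hence a homomorphism
$\phi_*\colon h^*(A)\to h^*(B)$.

\begin{lemma}\label{lem:detect}
Let $\phi_1,\dots,\phi_s\colon A\to B$ be $*$-homomorphisms and let
$n_1,\dots,n_s$ be integers. If $\sum n_a\phi_a=0$ in $\NSH(A,B)$, then
$\sum n_a(\phi_a)_*=0$ on $h^*(A)$.
\end{lemma}

\begin{proof}
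A homotopy of $*$-homomorphisms induces a homotopy of pointed maps, so $h^*$ is
homotopy invariant. If $J$ is an ideal of $A$, then $\Irr(A/J)$ is closed in
$\Irr(A)$, and restriction identifies its complement with $\Irr(J)$. The
resulting long exact sequence shows that a surjection with contractible kernel
induces an isomorphism on $h^*$.

We also have $F(S^rA)=S^r\wedge F(A)$. For $r\ge2$, pinching and reflecting
$S^r$ produces a single $*$-homomorphism $S^rA\to S^rB$ which represents
$\sum n_a\phi_a$ and induces the suspension of $\sum n_a(\phi_a)_*$. If
$\sum n_a\phi_a=0$, this $*$-homomorphism is asymptotically null-homotopic for
large $r$. So it suffices to prove that asymptotically homotopic
$*$-homomorphisms $\psi_0,\psi_1\colon A\to B$ agree on $h^*$.

Let $(\Psi_t)\colon A\to IB=C([0,1],B)$ be an asymptotic homotopy between them,
and put
\[
D=\{(a,b)\in A\oplus C_b([0,\infty),IB) : \|b(t)-\Psi_t(a)\|\to0\}.
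\]
The projection $\pi\colon D\to A$ is surjective, and its kernel
$C_0([0,\infty),IB)$ is separable and contractible. Thus $D$ is separable and
$\pi_*$ is an isomorphism. For $e=0,1$, the $*$-homomorphisms
$(a,b)\mapsto b(t)(e)$ converge pointwise to $\psi_e\pi$ as $t\to\infty$. At
$t=0$ the two are joined by the path $(a,b)\mapsto b(0)(e)$, $0\le e\le1$.
Hence $\psi_0\pi$ and $\psi_1\pi$ are homotopic, and $(\psi_0)_*=(\psi_1)_*$.
\end{proof}

It remains to choose $P$. For the rest of this section, cohomology has rational
coefficients. Let $c_2,\dots,c_m\in H^*(BG)$ be the Chern classes, and let
$L_n=H_T^*(V_n)$, regarded as an algebra over $H^*(BG)$.

\begin{lemma}\label{lem:regular}
Let $1\le n\le m$ and $\delta=m-n$. For any positive integers
$d_1,\dots,d_\delta$, the sequence $c_2^{d_1},\dots,c_{\delta+1}^{d_\delta}$ is
regular on $L_n$, and the quotient is finite-dimensional.
\end{lemma}

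\begin{proof}
The Borel construction $(V_n)_{hT}$ is a bundle of flag manifolds $G/T$ over
$BH_n$. So $L_n$ is a finite free module over $H^*(BH_n)$, and it is enough to
prove the lemma for this ring. If $n=m$, then $H_n$ is finite and there is
nothing to prove. Otherwise $H_n$ is connected of rank $\delta$, and
$H^*(BH_n)$ is a polynomial ring in $\delta$ variables. It therefore suffices
to show that $c_2,\dots,c_{\delta+1}$ have no common zero, other than the
origin, on the complexified Lie algebra of a maximal torus of $H_n$.

Such a zero is a diagonal matrix of trace zero with at most $\delta+1$ distinct
entries. By Newton's identities, the first $\delta+1$ power sums of its entries
vanish. A Vandermonde determinant then shows that each non-zero entry has
multiplicity zero. So the matrix is zero.
\end{proof}

For $1\le j\le\ell$, put $q_j=c_{j+1}^{d_j}$ and let $e_j=2(j+1)d_j$ be its
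degree. We choose the positive integers $d_1,\dots,d_\ell$ in turn, so large
that
\begin{equation}\label{eq:gap}
e_j-2>\operatorname{top}\bigl(L_{m-\delta}/(q_1,\dots,q_\delta)\bigr)
+\sum_{\delta<i<j}(e_i-1)\qquad\text{for all }0\le\delta<j .
\end{equation}
Here $\operatorname{top}$ is the highest non-zero degree. It is finite by
Lemma~\ref{lem:regular}, and the right side involves only $d_1,\dots,d_{j-1}$.

Let $X'$ be the homotopy fibre of
$(q_1,\dots,q_\ell)\colon BG\to\prod_jK(\ZZ,e_j)$. It is simply connected and
of finite type, and $H^*(X')=H^*(BG)/(q_1,\dots,q_\ell)$ is finite-dimensional.
A sufficiently late stage of a homology decomposition gives a simply connected
finite complex $X$ and a rational homology equivalence $X\to X'$. After
thickening, we may assume that $X$ is a compact manifold. Let $P\to X$ be the
principal $G$-bundle classified by $X\to X'\to BG$, with $G$ acting on the left.

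Let $\lambda_1,\dots,\lambda_\ell\colon S^1\to T$ be homomorphisms whose
product is an isomorphism $(S^1)^\ell\to T$. For a $T$-space $V$, the torus
acts on $Y=(P\times V)/T$ by $u[p,v]=[up,v]$. This is well defined because $T$
is abelian. The action $S^1\times Y\to Y$ through $\lambda_i$ pulls a class $b$
back to
\[
1\otimes b+s\otimes\iota_i(b),
\]
where $s$ is the standard generator of $H^1(S^1)$. This formula defines a
graded derivation $\iota_i$ of $H^*(Y)$ of degree $-1$.

\begin{lemma}\label{lem:zero}
If $V=V_n$ with $1\le n\le m$, then $\iota_i=0$ for every $i$.
\end{lemma}

\begin{proof}
A classifying map $\kappa\colon P\to EG$ induces a map $Y\to(V_n)_{hT}$. Since
$\lambda_i(z)$ is central in $T$, both $(z,p)\mapsto\kappa(\lambda_i(z)p)$ and
$(z,p)\mapsto\kappa(p)$ are $T$-maps from the free $T$-complex $S^1\times P$ to
the contractible space $EG$. They are therefore $T$-homotopic. It follows that
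$\iota_i$ vanishes on the image of $L_n\to H^*(Y)$.

The space $Y$ is the pullback of $(V_n)_{hT}\to BG$ to $X$. Replacing $X$ by
$X'$ does not change its rational cohomology. The pullback to $X'$ is the
homotopy fibre of $(q_1,\dots,q_\ell)\colon(V_n)_{hT}\to\prod_jK(\ZZ,e_j)$. It
is thus the top of a tower of $\ell$ principal fibrations, in which the $j$th
fibre is a rational sphere of dimension $e_j-1$ and the Euler class is $q_j$.
We apply the Gysin sequence at each stage.

Put $\delta=m-n$. By Lemma~\ref{lem:regular}, the cohomology after $\delta$
stages is $L_n/(q_1,\dots,q_\delta)$. For $j>\delta$, induction
and~\eqref{eq:gap} show that the cohomology after $j-1$ stages vanishes in
degrees at least $e_j-2$. So $q_j$ is zero there, and the cohomology of the
next stage is a free module on $1$ and a class $y_j$ of degree $e_j-1$.

Thus $H^*(Y)$ is generated as an algebra by the image of $L_n$ and the classes
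$y_j$ with $\delta<j\le\ell$. For each such $j$ we have $H^{e_j-2}(Y)=0$,
because monomials involving some $y_r$ with $r\ge j$ have larger degree, and
all other non-zero monomials have smaller degree. Hence $\iota_i(y_j)=0$, and
the derivation $\iota_i$ vanishes.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $V=P$, then $\iota_1\cdots\iota_\ell\ne0$.
\end{lemma}

\begin{proof}
Write $H^*(BT)=\QQ[t_1,\dots,t_\ell]$. Since $P/T$ is a flag bundle over $X$,
its cohomology is $M=\QQ[t_1,\dots,t_\ell]/(q_1,\dots,q_\ell)$. The action of
$T$ on $Y=(P\times P)/T$ makes
\[
\pi\colon Y\longrightarrow P/T\times P/T
\]
a principal bundle. In its Serre spectral sequence,
$E_2=M\otimes M\otimes\Lambda(w_1,\dots,w_\ell)$ and $d_2w_i=t_i-t_i'$, for
suitable generators $w_i$ of $H^1(T)$. Here $t_i$ and $t_i'$ come from the two
copies of $M$.

Choose homogeneous polynomials $a_{ji}(t,t')$ such that
\[
q_j(t)-q_j(t')=\sum_ia_{ji}(t,t')(t_i-t_i').
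\]
The classes $\sum_ia_{ji}w_i$ are $d_2$-cycles in row one, so they are
permanent cycles. So is their product $\det(a_{ji})\,w_1\cdots w_\ell$, which
lies in the top row. Hence there is a class $b\in H^*(Y)$ whose integral along
the fibres is $\pi_!b=\det(a_{ji})$.

The action identifies $T\times Y$ with the fibre product of $\pi$ with itself.
Integration along the fibres commutes with pullback, so
\[
\iota_1\cdots\iota_\ell(b)=\pm\pi^*\pi_!b=\pm\pi^*\det(a_{ji}).
\]
Restrict this class along the diagonal $P/T\to Y$. Since
$a_{ji}(t,t)=\partial q_j/\partial t_i$, the result is, up to sign,
\begin{equation}\label{eq:jac}
\Bigl(\prod_{j=1}^\ell d_j\,c_{j+1}^{d_j-1}\Bigr)
\det\Bigl(\frac{\partial c_{j+1}}{\partial t_i}\Bigr)\in M .
\end{equation}
The determinant is a non-zero multiple of the product of the positive roots.
That product restricts to the Euler class of $G/T$, up to sign, and this is
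non-zero. So the determinant belongs to a homogeneous basis of $H^*(BT)$ over
$\QQ[c_2,\dots,c_m]$. Its coefficient in~\eqref{eq:jac} is non-zero modulo
$(q_1,\dots,q_\ell)$. Therefore~\eqref{eq:jac} is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=(S^1)^\ell\times P$, with $T$ acting on the factor $P$, and let
$B=B(Q)$. We saw at the start of this section that (1) holds. Define commuting
$T$-homeomorphisms of $Q$ by
\[
\tau_i(z,p)=(z,\lambda_i(z_i)p),\qquad z=(z_1,\dots,z_\ell).
\]
For a $T$-space $V$ we have $(Q\times V)/T=(S^1)^\ell\times Y$, where
$Y=(P\times V)/T$. Let $s_1,\dots,s_\ell$ be the standard generators of
$H^1((S^1)^\ell)$. Then $\tau_i\times1$ fixes each $s_j$, and it sends
$b\in H^*(Y)$ to $b+s_i\,\iota_i(b)$.

By Lemma~\ref{lem:zero}, each $\tau_i$ satisfies the hypothesis of
Proposition~\ref{prop:ghost}. Choose one $N$ that works for all of them, and
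put $\theta_i(b)=b\circ\tau_i^N$. The function $u_i(z,p)=\lambda_i(z_i)^N$
takes values in the abelian group $T$ and is constant on $T$-orbits, so it is a
unitary element of $B$. These unitaries commute, and the equivariance of the
elements of $B$ gives $\theta_i=\Ad(u_i)$. This proves (2).

For (3) we compute $h^*(B)$, using the same manifold $P$ in the definition of
$h^*$. Every surjection $B\to M_m$ is conjugate to an evaluation $\ev_x$, where
$x\in Q$ is unique up to the action of $T$. The stabiliser of $\ev_x$ in $G$ is
the centre $\mu_m$. Hence $[x,p]\mapsto[\ev_x,p]$ identifies
$(\Irr(B)\times P)/G$ with the quotient of $(Q\times P)/T$ by the action of
$\mu_m$ on the last factor. This action extends to the connected group $T$, so
it is trivial on cohomology. Therefore
\[
h^*(B)\otimes\QQ\cong H^*((Q\times P)/T).
\]
Since $\ev_x\circ\,\theta_i=\ev_{\tau_i^Nx}$, the map $(\theta_i)_*$ corresponds
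to $(\tau_i^N\times1)^*$. For $b\in H^*((P\times P)/T)$ we obtain
\[
\prod_{i=1}^\ell\bigl((\theta_i)_*-1\bigr)(b)
=\pm N^\ell\,s_1\cdots s_\ell\;\iota_1\cdots\iota_\ell(b).
\]
By Lemma~\ref{lem:nonzero}, this is non-zero for some $b$. By
Lemma~\ref{lem:detect}, no non-zero multiple of $\prod_i(\theta_i-1)$ vanishes
in $\NSH(B,B)$.
\end{proof}

When $m=2$, condition~\eqref{eq:gap} reads $4d_1-2>2$. We may then take
$d_1=2$, $X=S^4$ and $P=S^7$, so that $P/T=\CC P^3$. This is the example
described in the introduction.

\section{Weaker forms of the matrix generating hypothesis}

One might hope to save the hypothesis by admitting more test objects. Let
$\cT_1$ be the class of retracts of finite sums of objects
$S^i(C_0(K)\otimes M_n)$. Inductively, let $\cT_{j+1}$ be the class of retracts
of objects $A$ that fit into an exact triangle $A'\to A\to A''$ with
$A'\in\cT_1$ and $A''\in\cT_j$. The union of these classes is $\NSH^f$.

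The class $\cT_j$ is already large. It contains the algebra of sections of
every bundle of matrix algebras, of any size, over a finite complex of
dimension less than $j$. It also contains every noncommutative CW complex of
dimension less than $j$, in the sense of~\cite{elp}.

\begin{thm}\label{thm:tests}
For every $j\ge1$ there is a morphism $g$ of infinite order in $\NSH^f$ such
that $\NSH(A,g)=0$ for all $A\in\cT_j$. In particular:
\begin{enumerate}
\item the matrix generating hypothesis remains false if finitely many objects
of $\NSH^f$, with all their suspensions, are added to the test objects;
\item $\cT_j\ne\NSH^f$ for every $j$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the usual ghost lemma: a composite $g_j\cdots g_1$ of ghosts kills every
morphism $x$ out of an object of $\cT_j$. For $j=1$ this follows from the
definition. In general we may ignore retracts, and assume that $x$ is defined
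on the middle term of a triangle $A'\to A\to A''$ with $A'\in\cT_1$ and
$A''\in\cT_{j-1}$. Then $g_1x$ vanishes on $A'$, so it factors through $A''$,
and induction applies.

Now take $m=j+1$ in Theorem~\ref{thm:main}, and let $g$ be the composite in
part (3) of that theorem. Statement (1) follows because finitely many objects
of $\NSH^f$ lie in a common $\cT_j$, and $\cT_j$ is closed under suspension and
desuspension. For (2), note that $g$ does not kill the identity of $B$, so
$B\notin\cT_j$.
\end{proof}

The morphisms above have infinite order, so the hypothesis stays false after
rationalisation and after localisation at any prime. Our last result shows that
restricting to torsion objects does not help either.

\begin{thm}\label{thm:torsion}
For every prime $p$ and every $j\ge1$, there is a $C^*$-algebra in $\NSH^f$
whose identity morphism has $p$-power order and which carries $j$ ghosts with
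non-zero composite.
\end{thm}

\begin{proof}
Take $B$ and $\theta_1,\dots,\theta_j$ from the proof of
Theorem~\ref{thm:main}, with $m=j+1$. Let $K=S^2\cup_{p^r}e^3$. The stable
identity of $K$ is killed by $p^{2r}$, and hence so is the identity of
$C_0(K)\otimes B$. By Proposition~\ref{prop:ghost}, the morphisms
$1\otimes\theta_i-1$ are ghosts.

The group $h^*(B)$ is finitely generated, being the integral cohomology of a
compact manifold. The operator $\prod_i((\theta_i)_*-1)$ on it is rationally
non-zero, so it is non-zero on $h^*(B)/p^r$ when $r$ is large. Since
$F(C_0(K)\otimes B)=K\wedge F(B)$, the K\"unneth theorem gives a natural
embedding of $h^*(B)/p^r$ in $h^{*+3}(C_0(K)\otimes B)$. By
Lemma~\ref{lem:detect}, the composite of the $j$ ghosts is non-zero for such
$r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abs}
G.~Arone, I.~Barnea and T.~M. Schlank,
\emph{Suspension spectra of matrix algebras, the rank filtration, and rational
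noncommutative CW-spectra}, arXiv:2101.09778.

\bibitem{baird}
T.~J. Baird,
\emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group},
Algebr. Geom. Topol. \textbf{7} (2007), 737--754.

\bibitem{bccm}
D.~J. Benson, S.~K. Chebolu, J.~D. Christensen and J.~Min\'a\v{c},
\emph{The generating hypothesis for the stable module category of a $p$-group},
J. Algebra \textbf{310} (2007), 428--433.

\bibitem{bohmann}
A.~M. Bohmann, \emph{The equivariant generating hypothesis},
Algebr. Geom. Topol. \textbf{10} (2010), 1003--1016.

\bibitem{cohen}
F.~R. Cohen, T.~J. Lada and J.~P. May,
\emph{The homology of iterated loop spaces},
Lecture Notes in Math. 533, Springer, 1976.

\bibitem{ch}
A.~Connes and N.~Higson,
\emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 101--106.

\bibitem{dadarlat}
M.~D\u{a}d\u{a}rlat, \emph{A note on asymptotic homomorphisms},
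$K$-Theory \textbf{8} (1994), 465--482.

\bibitem{elp}
S.~Eilers, T.~A. Loring and G.~K. Pedersen,
\emph{Stability of anticommutation relations: an application of noncommutative
CW complexes}, J. Reine Angew. Math. \textbf{499} (1998), 101--143.

\bibitem{freyd}
P.~Freyd, \emph{Stable homotopy}, Proceedings of the Conference on Categorical
Algebra (La Jolla, 1965), Springer, 1966, 121--172.

\bibitem{jaw}
J.~W. Jaworowski, \emph{Extensions of $G$-maps and Euclidean $G$-retracts},
Math. Z. \textbf{146} (1976), 143--148.

\bibitem{msxz}
S.~Ma, X.~D. Shi, Z.~Xu and S.~Zhang,
\emph{Equivariant generating hypotheses for finite groups}, arXiv:2609.24390.

\bibitem{maxu}
S.~Ma and Z.~Xu,
\emph{Generating hypotheses along the motivic deformation}, arXiv:2609.15253.

\bibitem{mahanta}
S.~Mahanta,
\emph{On the generating hypothesis in noncommutative stable homotopy},
arXiv:1302.2051.

\bibitem{thom}
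A.~Thom, \emph{Connective $E$-theory and bivariant homology for $C^*$-algebras},
Ph.D. thesis, Universit\"at M\"unster, 2003.

\end{thebibliography}

\end{document}
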